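\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Confluence Modulo Commutation]{Confluence Modulo Commutation and Monadic Trace Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is undecidable whether a finite, confluent,
length-reducing string rewriting system remains confluent when one
commutation $ab=ba$ is added. This answers a question of Kfoury.
The problem is undecidable over every alphabet with at least three
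letters. If the alphabet may vary, it is undecidable for right-hand
sides of length at most two. Both bounds are sharp. Indeed, we prove
that confluence of monadic systems, whose right-hand sides have length
at most one, is decidable over every free product of free commutative
monoids. For these trace monoids this settles the monadic case of the
confluence problem, which was left open by the work of Lohrey.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the simplest ways to solve the word problem of a monoid is to
shorten words until no further shortening is possible. The method is
correct when the rules used for shortening are {\it confluent}, so
that the result does not depend on the order in which they are
applied. For a finite length-reducing system of rules, confluence can
be tested. Two left-hand sides overlap in only finitely many ways, and
by Newman's Lemma \cite{newman} it is enough to inspect these
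overlaps. An account of this theory is given in \cite{bookotto}.

Many monoids, however, have relations of the form $ab=ba$, which do
not shorten a word in either direction. It is then natural to build
the commutations into the objects being rewritten. Words are replaced
by {\it traces}, the elements of the free partially commutative
monoids of \cite{cartierfoata}. Rewriting on traces is developed in
\cite{diekert}. It includes string rewriting, where no two letters
commute, and vector replacement, where all letters commute. In both of
these extreme cases, confluence of finite length-reducing systems is
decidable.

Between the two extremes there is a new phenomenon. If $a$ commutes
with $b$, then the left-hand sides $xa$ and $ay$ compete for the same
letter $a$ in each of the traces
$$xab^ny=xb^nay,$$
so two rules can have infinitely many overlaps. Narendran and Otto
proved in \cite{narendranotto} that confluence of finite
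length-reducing systems is undecidable in the presence of a single
commutation. Lohrey showed in \cite{lohrey1} and \cite{lohrey2} that
it is undecidable over every trace monoid which is neither free nor
free commutative. He also proved in \cite{lohrey2} that confluence is
decidable for {\it special} systems, in which every right-hand side is
empty.

These results leave two questions. Suppose first that the given system
is already confluent on words. Can one decide whether a single
commutation destroys its confluence? This is Open Problem 42 in the
recent survey of Kfoury \cite{kfoury}. Secondly, how long must the
right-hand sides be before confluence becomes undecidable? The class
which comes after the special systems is that of {\it monadic}
systems, whose right-hand sides have length at most one. This case is
left open in \cite{lohrey1} and \cite{lohrey2}, and we know of no
later solution.

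In this article we answer both questions for a single commutation.
After fixing terminology in Section \ref{rewritingsection}, we prove
in Theorem \ref{undecidable} that the answer to Kfoury's question is
negative, even for right-hand sides of length at most two. The general
plan of the reduction comes from \cite{narendranotto} and
\cite{lohrey2}: the word $b^n$ inside an overlap serves as fuel for a
computation, and an absorbing letter disposes of the overlaps which
are of no interest. Our computation is a cascade of finite transducers
acting on a periodic word, and it runs one of the fraction programs of
Conway \cite{conway} on the length of the period. This keeps the
right-hand sides short and makes confluence on words easy to see. In
Theorem \ref{threeletters} we show that over a fixed alphabet the
problem is undecidable exactly when there are at least three letters.

The last two sections treat monadic systems. Theorem \ref{monadic}
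states that their confluence is decidable whenever the trace monoid is
a free product of free commutative monoids. In particular it is
decidable for a single commutation, so the bound in Theorem
\ref{undecidable} cannot be improved. The infinitely many overlaps are
handled together, by a sentence of Presburger arithmetic. We do not
attempt to define the reduction relation in that arithmetic. We use
instead a relation which is built from congruences on free commutative
monoids, and is therefore definable by a theorem of Eilenberg and
Sch\"utzenberger \cite{eilenbergschutzenberger}. It is large enough to
take both sides of every overlap to irreducible traces, and small
enough to relate only convertible traces. We do not settle the monadic
case for the remaining trace monoids.

\section{Rewriting Modulo Commutation}\label{rewritingsection}

We begin with the standard notions. All alphabets and all systems of
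rules in this article are finite, and $\eps$ is the empty word.

\begin{defn}
An {\it independence alphabet} $(\Sigma,I)$ is an alphabet $\Sigma$
with a symmetric irreflexive relation $I$. The {\it trace monoid}
$M(\Sigma,I)$ is the quotient of the free monoid on $\Sigma$ by the
relations $xy=yx$ for $(x,y)\in I$. Its elements are {\it traces}. We
write $|u|$ for the length of a trace $u$. For $A\subseteq\Sigma$, we
write $A^*$ for the submonoid generated by $A$.
\end{defn}

Trace monoids are cancellative. We use the same notation for a word
and for the trace which it represents.

\begin{defn}
A {\it length-reducing system} on $\Sigma$ is a set $R$ of rules
$\ell\to r$, where $\ell$ and $r$ are words with $|\ell|>|r|$. It is
{\it monadic} if in addition $|r|\leq 1$ for every rule. For traces
$u$ and $v$ we write $u\to v$ if
$$u=p\ell q \quad\text{and}\quad v=prq$$
in $M(\Sigma,I)$ for some rule $\ell\to r$ and some traces $p,q$.

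If $u\to^*v$, then $v$ is a {\it descendant} of $u$. A trace to which
no rule applies is {\it irreducible}. Two traces are {\it joinable} if
they have a common descendant, and {\it convertible} if they are
related by the equivalence relation generated by $\to$. The system $R$
is {\it confluent on $M(\Sigma,I)$} if any two descendants of a trace
are joinable.
\end{defn}

If $I$ is empty we say {\it confluent on words}, and if
$I=\{(a,b),(b,a)\}$ we say {\it confluent modulo $ab=ba$}. A {\it
peak} is a pair of steps $s\leftarrow u\to t$. Since steps reduce
length, each of the following conditions is equivalent to confluence:
the two ends of every peak are joinable; every trace has exactly one
irreducible descendant; any two convertible irreducible traces are
equal.

\begin{rmk}\label{corecursive}
A system $R$ is confluent modulo $ab=ba$ if and only if the string
rewriting system $R\cup\{ab\to ba,\ ba\to ab\}$ is confluent. In the
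older literature such a system is called {\it preperfect}. Every trace
has finitely many descendants, so a failure of confluence can always
be found by search. The problems considered below therefore lie in the
class $\Pi^0_1$.
\end{rmk}

\begin{examp}\label{firstexample}
The monadic system
$$xa\to p,\qquad ay\to q,\qquad py\to z,\qquad xq\to z$$
is confluent on words, because its only overlap is $xay$, and both
$py$ and $xq$ reduce to $z$. It is not confluent modulo $ab=ba$. For
every $n\geq1$ the trace $xab^ny$ has the two irreducible descendants
$pb^ny$ and $xb^nq$.
\end{examp}

\section{Confluent Systems with One Commutation}\label{undecidablesection}

In Example \ref{firstexample} the overlap with $n=0$ is the only one
which is visible on words. We now arrange for the other overlaps to
start longer and longer runs of a program.

\begin{defn}
A {\it fraction program} $P$ is a nonempty list
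$(p_1,q_1),\dots,(p_k,q_k)$ of pairs of positive integers with all
$q_i\geq2$. If $N$ is a positive integer and $i$ is the least index
such that $q_i$ divides $N$, then the {\it successor} of $N$ is
$p_iN/q_i$. If there is no such index, then $N$ has no successor. We
say that $P$ {\it halts} if the sequence of successors which begins
with $2$ is finite.
\end{defn}

The next lemma is Conway's observation in \cite{conway}. We include
the argument since our conventions are slightly different.

\begin{lem}\label{conwaylemma}
The set of fraction programs which halt is $\Sigma^0_1$-complete.
\end{lem}
\begin{pf}
The halting problem for register machines started with empty registers
is $\Sigma^0_1$-complete \cite{minsky}. Name the states and registers
of such a machine by distinct primes, with $2$ as the initial state,
which we assume is not the halting state. Represent a configuration by
the product of its state and of the registers raised to their
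contents. The instruction ``in state $s$, increment $r$ and go to
$s'$\,'' becomes the pair $(s'r,s)$. The instruction ``in state $s$,
decrement $r$ and go to $s'$, or go to $s''$ if $r$ is empty'' becomes
the pair $(s',sr)$ followed by the pair $(s'',s)$. The halting state
contributes no pair. The successor of a configuration is then the next
configuration of the machine.
\end{pf}

\begin{notation}\label{systemnotation}
Fix a fraction program $P$ and an integer $h\geq2$, and put
$D=q_1\cdots q_k$. The alphabet $\Sigma_P$ consists of the {\it
active} letters
$$V,\quad Q,\quad G_0,\quad G_1,\quad C_{i,j}\ \ (1\leq i\leq k,\ 1\leq j\leq p_i),$$
the {\it passive} letters $a,b,e,f,X,Y$, and one further letter $Z$.
The system $R(P,h)$ has six groups of rules. The first two start the
computation and turn the fuel $b$ into a periodic word.
\begin{equation}\label{start}
VXa\to QG_0
\end{equation}
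\begin{equation}\label{generator}
\begin{aligned}
G_0b^h&\to eG_1\\
G_1b^h&\to fG_0\\
G_jb^nY&\to Y && (j\in\{0,1\},\ 0\leq n<h)
\end{aligned}
\end{equation}
The third group measures the period modulo $D$ and selects a fraction.
\begin{equation}\label{control}
\begin{aligned}
Qe^D&\to Q\\
Qe^{n-1}f&\to QC_{i,1} && (1\leq n\leq D,\ i\text{ least with }q_i\mid n)\\
Qe^nY&\to Z && (0\leq n<D)
\end{aligned}
\end{equation}
There is no rule for $Qe^{n-1}f$ if no $q_i$ divides $n$. The fourth
group multiplies the period by $p_i/q_i$.
\begin{equation}\label{cell}
\begin{aligned}
C_{i,j}e^{q_i}&\to eC_{i,j}\\
C_{i,j}e^{q_i-1}f&\to eC_{i,j+1} && (j<p_i)\\
C_{i,p_i}e^{q_i-1}f&\to fC_{i,1}\\
C_{i,j}e^nY&\to Y && (0\leq n<q_i)
\end{aligned}
\end{equation}
We call (\ref{start})--(\ref{cell}) the {\it machine rules}. The
remaining rules are
\begin{equation}\label{rival}
aY\to Z
\end{equation}
\begin{equation}\label{zero}
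xZ\to Z,\qquad Zx\to Z\qquad(x\in\Sigma_P).
\end{equation}
\end{notation}

Every right-hand side has length at most two. The rules reduce length
because $h\geq2$ and $q_i\geq2$. In particular, $n\geq2$ in the middle
line of (\ref{control}).

\begin{lem}\label{simulation}
The following statements hold for rewriting on words.
\begin{enumerate}
\item $QG_0Y\to^*Z$.
\item If $P$ does not halt, then $QG_0b^nY\to^*Z$ for every $n\geq0$.
\item If $P$ halts, then for some $n$ the word $QG_0b^nY$ has an
irreducible descendant $QwY$ with $w\in\{e,f\}^*$.
\end{enumerate}
\end{lem}
\begin{pf}
Statement (i) is $QG_0Y\to QY\to Z$. For the others, let $w(N,n)$ be
the prefix of length $n$ of the infinite word $(e^{N-1}f)^\omega$.
The rules (\ref{generator}) give
$$QG_0b^nY\to^*Q\,w(2,\lfloor n/h\rfloor)\,Y.$$
We follow the reduction of an arbitrary word $Q\,w(N,n)\,Y$.

If $n<N$, then this word is $Qe^nY$, and it reduces to $Z$ by
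(\ref{control}). Suppose that $n\geq N$, and let $1\leq d\leq D$ be
congruent to $N$ modulo $D$. The first rule of (\ref{control}) leads
to
$$Qe^{d-1}f\,w(N,n-N)\,Y.$$
Each $q_i$ divides $d$ if and only if it divides $N$. Hence this word
is irreducible if $N$ has no successor.

If $N$ has the successor $N'=p_iN/q_i$, then one more step gives
$QC_{i,1}\,w(N,n-N)\,Y$. Cut $w(N,n-N)$ into pieces of length $q_i$
and a shorter remainder. As $q_i$ divides $N$, the remainder is a
power of $e$, and the $m$-th piece is $e^{q_i-1}f$ or $e^{q_i}$
according as $N/q_i$ divides $m$ or not. The rules (\ref{cell})
replace each piece by one letter, and this letter is $f$ exactly when
$N'$ divides $m$. They then delete the remainder together with the
letter $C_{i,j}$. Thus
$$Q\,w(N,n)\,Y\to^*Q\,w\bigl(N',\lfloor(n-N)/q_i\rfloor\bigr)\,Y.$$

The second argument of $w$ decreases in each such round. If $P$ does
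not halt, it eventually falls below the first argument, and (ii)
follows. If $P$ halts, only finitely many rounds are needed to reach a
number without successor. For sufficiently large initial $n$ the
second argument is at least the first throughout these rounds and at
their end, and (iii) follows.
\end{pf}

\begin{lem}\label{peaks}
Consider $R(P,h)$ either on words or modulo $ab=ba$. For every peak,
either the two ends are joinable, or one end contains $Z$ and the
other has a factor $QG_0b^nY$ for some $n$. On words, the second
alternative is needed only with $n=0$.
\end{lem}
\begin{pf}
Let $s\leftarrow u\to t$ be a peak. A trace which contains $Z$ reduces
to $Z$, and no step removes the last occurrence of $Z$. So $s$ and $t$
are joinable if $u$ contains $Z$, and also if both steps use
(\ref{rival}). Two cases remain.

Suppose both steps use machine rules. Active letters commute with no
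other letter, so we may cut $u$ in front of each active letter. The
left-hand side of a machine rule is an active letter followed by
passive letters. Hence each of the two steps rewrites a prefix of one
of the resulting factors. Steps in different factors can be performed
one after the other in either order, with the same result.

At most one machine rule applies to a given factor. This is clear for
$V$. For $Q$ and for $C_{i,j}$, the words which follow the active
letter in the left-hand sides involve neither $a$ nor $b$, and none is
a prefix of another. For $G_j$, let $\beta$ be the longest element of
$\{a,b\}^*$ which follows $G_j$. The left-hand side $G_jb^h$ requires
at least $h$ letters $b$ in $\beta$, whereas $G_jb^nY$ requires
$\beta=b^n$ with $n<h$. By cancellativity, two steps in the same
factor therefore give $s=t$.

Suppose finally that $u\to s$ uses (\ref{rival}), so that $s$ contains
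$Z$, and that $u\to t$ uses a machine rule. Mark the letter $Y$ used
by the first step, and let $\beta$ be the longest element of
$\{a,b\}^*$ directly in front of it. Then $\beta$ contains $a$. A
machine left-hand side which used the marked $Y$ would contain all of
$\beta$, but no machine left-hand side contains both $a$ and $Y$. So
the second step does not use the marked $Y$. If $t$ still has a factor
$aY$, then $s$ and $t$ both reduce to $Z$. Otherwise the second step
has removed a letter $a$ from $\beta$, and so it uses (\ref{start}).
Modulo $ab=ba$ this was the only $a$ in $\beta$, so $\beta=ab^n$ and
$t$ has the factor $QG_0b^nY$. On words it was the last letter of
$\beta$ as well as the first, so $n=0$.
\end{pf}

\begin{prop}\label{reduction}
The system $R(P,h)$ is confluent on words. It is confluent modulo
$ab=ba$ if and only if $P$ does not halt.
\end{prop}
\begin{pf}
Lemma \ref{peaks} and Lemma \ref{simulation} (i) give confluence on
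words. If $P$ does not halt, then Lemma \ref{peaks} and Lemma
\ref{simulation} (ii) give confluence modulo $ab=ba$. If $P$ halts,
take $n$ and $w$ as in Lemma \ref{simulation} (iii). The trace
$$VXab^nY=VXb^naY$$
has the two descendants $QwY$ and $Z$. They are irreducible as words
and contain neither $a$ nor $b$, so they are distinct irreducible
traces.
\end{pf}

\begin{thm}\label{undecidable}
It is undecidable whether a length-reducing system which is confluent
on words is confluent modulo $ab=ba$. The problem is
$\Pi^0_1$-complete, and it remains so for systems whose right-hand
sides have length at most two.
\end{thm}
\begin{pf}
This follows from Remark \ref{corecursive}, Lemma \ref{conwaylemma},
and Proposition \ref{reduction} with $h=2$.
\end{pf}

\section{Alphabets with Three Letters}\label{threesection}

The alphabet $\Sigma_P$ grows with the program. If longer right-hand
sides are allowed, it can be replaced by any fixed alphabet $\Gamma$
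which contains $a$, $b$, and a third letter $c$. Some care is needed,
because confluence concerns all traces over $\Gamma$, including those
which encode nothing.

\begin{notation}\label{codenotation}
List the letters of $\Sigma_P$ other than $a$ and $b$ as
$x_1,\dots,x_K$, and note that $K\geq2$. Define a homomorphism
$\kappa$ by $\kappa(a)=a$, $\kappa(b)=b$, and
$$\kappa(x_i)=c\,c\,a^ib^{K-i}\,c\,b\,c.$$
We call the words $\kappa(x_i)$ {\it codes}. Each has length $K+5$.
Put $h=K+6$. The system $R_\Gamma(P)$ consists of the rules
$\kappa(\ell)\to\kappa(r)$ for $\ell\to r$ in
(\ref{start})--(\ref{rival}), together with
$$x\kappa(Z)\to\kappa(Z),\qquad\kappa(Z)x\to\kappa(Z)\qquad(x\in\Gamma).$$
By the choice of $h$, this system is length-reducing.
\end{notation}

In a word or trace over $\Gamma$, the occurrences of letters other
than $a$ and $b$ are linearly ordered. We call the elements of
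$\{a,b\}^*$ between consecutive ones, and at the two ends, the {\it
gaps}. Gaps may be empty. An occurrence of a code consists of four
consecutive letters $c$ and three gaps, of lengths $0$, $K$, and $1$.
These lengths are distinct, so two different occurrences of codes
never share a gap.

If $\ell$ is the left-hand side of a machine rule, then $\kappa(\ell)$
is made of codes, with a {\it junction gap} $b^n$, usually empty,
between each code and the next. After the last code it may continue
with $a$ or $b^h$. In an occurrence of $\kappa(\ell)$, we call the gap
which contains these last letters the {\it final gap}.

\begin{lem}\label{codelemma}
Let $\ell\to r$ be a machine rule. Consider an occurrence of
$\kappa(\ell)$ and an occurrence of a code which is not one of the
codes making up $\kappa(\ell)$. Then no gap of the latter is a gap
inside $\kappa(\ell)$ or its final gap. The two occurrences have at
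most one letter in common. Such a letter is a letter $c$ at one end of
$\kappa(\ell)$, and $\kappa(r)$ has a letter $c$ at the same end.
\end{lem}
\begin{pf}
Call the second occurrence the outside code. It shares no gap with a
code of $\kappa(\ell)$. Let $g$ be a junction gap or the final gap,
and suppose that $g$ belongs to the outside code. The gap before $g$
belongs to a code of $\kappa(\ell)$, so $g$ must be the first gap of
the outside code. Then $g$ is empty and the next gap has length $K$.
But a final gap is not empty, and a junction gap is followed by an
empty gap. This proves the first statement, and it follows that the
occurrences can meet only in a letter $c$ at an end of each. Finally,
$\kappa(r)$ is a nonempty product of codes, so it begins and ends with
$c$.
\end{pf}

\begin{thm}\label{threeletters}
Let $\Gamma$ be a fixed alphabet which contains $a$ and $b$. Consider
the problem of deciding whether a length-reducing system on $\Gamma$
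which is confluent on words is confluent modulo $ab=ba$. This problem
is decidable if $\Gamma$ has two letters, and it is $\Pi^0_1$-complete
if $\Gamma$ has at least three letters.
\end{thm}
\begin{pf}
With two letters the trace monoid is $\N^2$. Every peak is then a
translate of a peak at the componentwise maximum of two left-hand
sides, so only finitely many peaks have to be tested, as in
\cite{ballantynelankford}.

Suppose that $\Gamma$ contains a third letter $c$. We check that Lemma
\ref{peaks} holds for $R_\Gamma(P)$, with $\kappa(Z)$ and
$\kappa(QG_0b^nY)$ in place of $Z$ and $QG_0b^nY$. A trace with a
factor $\kappa(Z)$ reduces to $\kappa(Z)$. Machine steps preserve such
a factor by Lemma \ref{codelemma}, and all other steps produce one. So
the same two cases remain as before.

Suppose both steps are machine steps, and that their left-hand sides
share an occurrence of a code. Reading to the left from this code, we
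find that their codes agree until one of the left-hand sides begins.
The code at that place is the code of an active letter, so the other
left-hand side begins there too. As in the proof of Lemma \ref{peaks},
the two rules are then the same and the results are equal. If the
left-hand sides share no code, then by Lemma \ref{codelemma} they are
disjoint, or they meet in one letter $c$ which both rules retain. The
two steps can then be performed in either order, with the same result.

Suppose one step rewrites a factor $a\kappa(Y)$ and the other is a
machine step with left-hand side $\kappa(\ell)$. Let $\beta$ be the
gap in front of this occurrence of $\kappa(Y)$. It contains $a$, so it
is not a junction gap of $\kappa(\ell)$. Since $Y$ is passive, the
occurrence of $\kappa(Y)$ is therefore not a code of $\kappa(\ell)$,
and it survives the machine step by Lemma \ref{codelemma}. The gap
$\beta$ is not inside a code either, because it contains $a$ and is
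followed by an empty gap. Hence the machine step can change $\beta$
only if $\beta$ is its final gap. As before, either a factor
$a\kappa(Y)$ remains, or the rule is the image of (\ref{start}) and
its result has a factor $\kappa(QG_0b^nY)$, with $n=0$ in the case of
words.

The reductions in Lemma \ref{simulation} use only machine rules, so
$\kappa$ carries them to reductions of $R_\Gamma(P)$. It follows that
$R_\Gamma(P)$ is confluent on words, and that it is confluent modulo
$ab=ba$ if $P$ does not halt. If $P$ halts, then $\kappa(VXab^nY)$ has
the descendants $\kappa(QwY)$ and $\kappa(Z)$ for suitable $n$ and
$w$. In a product of codes, the only gaps of length $K$ are the middle
gaps of the factors, so the factors are the only occurrences of codes.
The two descendants are therefore distinct and irreducible. Lemma
\ref{conwaylemma} and Remark \ref{corecursive} complete the proof.
\end{pf}

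The rest of the article shows that Theorem \ref{undecidable} fails for
right-hand sides of length at most one.

\section{Blocks and Commutative Congruences}\label{blocksection}

The decision procedure works for more than one commutation. In this
section we describe the monoids to which it applies and collect the
facts which it uses.

\begin{defn}
An independence alphabet $(\Sigma,I)$ is {\it transitive} if the union
of $I$ with the identity is an equivalence relation on $\Sigma$. Its
equivalence classes are called simply {\it classes}.
\end{defn}

For a transitive independence alphabet, $M=M(\Sigma,I)$ is the free
product of the free commutative monoids $A^*\cong\N^A$, where $A$ runs
through the classes. A single commutation is the case of one class
$\{a,b\}$, with all other classes singletons. Every trace is uniquely
a product of {\it blocks}, that is, of nontrivial elements of the
monoids $A^*$ such that neighboring factors belong to different
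classes. In every word which represents the trace, the blocks occupy
consecutive intervals. A factor of a trace has at most as many blocks
as the trace itself.

\begin{notation}\label{monadicnotation}
From now on $(\Sigma,I)$ is transitive and $R$ is a nonempty monadic
system on $\Sigma$. We let $L$ be the greatest length of a left-hand
side and put $T=L+|\Sigma|$. We write $u\rightsquigarrow v$ if $u$ and
$v$ are joinable and $|v|\leq|u|$. This relation is preserved by
multiplication on either side.
\end{notation}

The first lemma restricts attention to peaks with a bounded number of
blocks. Its proof is an instance of the generalization of Newman's
Lemma due to Winkler and Buchberger \cite{winklerbuchberger}.

\begin{lem}\label{boundedpeaks}
Suppose that for every peak $s\leftarrow u\to t$ in which $u$ has at
most $2L$ blocks, there is a trace $w$ with $s\rightsquigarrow^*w$ and
$t\rightsquigarrow^*w$. Then $R$ is confluent on $M$.
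\end{lem}
\begin{pf}
We prove by induction on $n$ that every trace of length $n$ has only
one irreducible descendant. For $|v|<n$ denote this descendant by
$\widehat v$. If $|v|<n$ and $v\rightsquigarrow v'$, then $|v'|<n$ and
$\widehat v=\widehat{v'}$. It is enough to prove
$\widehat s=\widehat t$ for every peak $s\leftarrow u\to t$ with
$|u|=n$.

Each of the two left-hand sides meets an interval of at most $L$
blocks of $u$, and the corresponding step rewrites the product of
these blocks. If the two intervals are disjoint, the steps can be
performed in either order, so $s$ and $t$ are joinable. Otherwise the
union of the intervals is a factor $u_0$ with at most $2L$ blocks, and
there is a peak $s_0\leftarrow u_0\to t_0$ with $s=ps_0q$ and
$t=pt_0q$. If $w$ is the trace which the hypothesis provides for this
peak, then $s\rightsquigarrow^*pwq$ and $t\rightsquigarrow^*pwq$. In
both cases $\widehat s=\widehat t$.
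\end{pf}

The descendants of a trace may have many more blocks than the trace
itself, since a rule such as $aa\to z$ can split a block again and
again. The next lemma allows us to avoid such steps. It is the reason
for working with $\rightsquigarrow$ instead of $\to$.

\begin{defn}
The system $R$ {\it shortens blocks} if, for every class $A$, every
reducible element of $A^*$ of length $T$ is joinable with a shorter
element of $A^*$.
\end{defn}

This condition involves finitely many traces, so it is decidable.

\begin{lem}\label{shortensblocks}
If $R$ is confluent on $M$, then $R$ shortens blocks.
\end{lem}
\begin{pf}
Let $w\in A^*$ be reducible of length $T$. Then
$w=\ell c_1\cdots c_n$ for a rule $\ell\to r$ and letters $c_j\in A$,
where $n\geq|\Sigma|$. Put $w_j=\ell c_1\cdots c_j$. We choose
descendants $y_j$ of $w_j$ of length at most one, beginning with
$y_0=r$. We continue as long as $j<n$ and $y_j$ is a letter outside
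$A$. In that situation
$$w_{j+1}=w_jc_{j+1}=c_{j+1}w_j$$
has the descendants $y_jc_{j+1}$ and $c_{j+1}y_j$. They are different
traces of length two. By confluence they have a common descendant
$y_{j+1}$, which must have length at most one.

If some $y_j$ lies in $A\cup\{\eps\}$, then $y_jc_{j+1}\cdots c_n$ is
a shorter descendant of $w$ in $A^*$. Otherwise $y_0,\dots,y_n$ are
all letters, and $y_i=y_j$ for some $i<j$. Then $w$ and the shorter
trace $w_ic_{j+1}\cdots c_n\in A^*$ have the common descendant
$y_jc_{j+1}\cdots c_n$.
\end{pf}

Next we pass from traces to arithmetic. {\it Presburger arithmetic} is
the first-order theory of $(\N,+)$. It is decidable, and the subsets
of $\N^d$ which it defines are the semilinear sets
\cite{ginsburgspanier}.

\begin{defn}
A trace with at most $k$ blocks is recorded by an element of
$(\N^\Sigma)^k$, namely the list of its blocks followed by zero
vectors. A relation on traces is {\it definable} if, for some $k$, it
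involves only traces with at most $k$ blocks and the corresponding
relation on lists is defined by a Presburger formula. To {\it compute}
a definable relation means to compute such a bound and such a formula.
\end{defn}

\begin{rmk}\label{definability}
Unions and composites of definable relations can be computed. The list
of a product $uv$ is obtained by concatenating the lists of $u$ and
$v$, and adding the last block of $u$ to the first block of $v$ if
they have the same class. Thus the graph of multiplication on traces
with at most $k$ blocks can be computed. Quantifying over factors, we
can also compute the set of steps $u\to v$ in which $u$ has at most
$k$ blocks, and the set of irreducible traces with at most $k$ blocks.
\end{rmk}

The following result is known; see \cite{taiclin} and
\cite{eilenbergschutzenberger}. We indicate why it holds effectively.

\begin{lem}\label{congruencelemma}
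Given finitely many pairs of elements of $\N^d$, one can compute a
Presburger formula for the monoid congruence $\equiv$ which they
generate.
\end{lem}
\begin{pf}
Every congruence on $\N^d$ is a semilinear subset of $\N^d\times\N^d$
by \cite{eilenbergschutzenberger}, so a formula exists. By
\cite{ballantynelankford}, one can compute a finite, terminating,
confluent vector replacement system which generates $\equiv$. A
relation equals $\equiv$ if and only if it is a congruence, contains
the given pairs, and relates no two distinct irreducible vectors of
this system. For the relation defined by a given formula, these
conditions form a Presburger sentence. We test all formulas in turn
until one satisfies them.
\end{pf}

\section{Monadic Systems and Presburger Arithmetic}\label{monadicsection}

We now regard a trace as a fixed number of long blocks, which behave
like counters, separated by short traces, which behave like a finite
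control. For a monadic system the separating traces stay short. A rule
can recognize the exact value of a block only when that block is
short, and at that point the block can be made part of the control.
This leads to an induction on the number of long blocks.

\begin{notation}
For $m\geq0$ and $N\geq1$, let $\mathcal{T}(m,N)$ be the set of traces
$$x_0v_1x_1v_2\cdots v_mx_m$$
such that $|x_j|\leq N$ for all $j$, and each $v_j$ lies in $A_j^*$
for some class $A_j$. The factors may be empty, and the $v_j$ need not
be blocks. Such a trace has at most $m+(m+1)N$ blocks.
\end{notation}

\begin{defn}\label{moves}
Fix $m\geq1$, $N\geq1$, and classes $A_1,\dots,A_m$. Put
$A_0=A_{m+1}=\emptyset$ and $v_0=v_{m+1}=\eps$. A {\it configuration}
$\gamma$ consists of a {\it state} $(x_0,\dots,x_m)$ with
$|x_j|\leq N$, together with elements $v_j\in A_j^*$ for
$1\leq j\leq m$. Its {\it value} is the trace
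$$[\gamma]=x_0v_1x_1\cdots v_mx_m.$$
There are two kinds of {\it moves} between configurations.
\begin{enumerate}
\item
Let $1\leq j\leq m$, and let $w,w'\in A_j^*$ be joinable with
$|w'|<|w|=T$. If $v_j=vw$, then a {\it block move} replaces $v_j$ by
$vw'$.
\item
Let $0\leq j\leq m$. Let $s,s'\in A_j^*$ and $t,t'\in A_{j+1}^*$ with
$|s|,|t|\leq L$, and let $x'$ be a trace with $|x'|\leq N$. Suppose
that
$$sx_jt=s'x't'\quad\text{or}\quad sx_jt\to s'x't'.$$
If $v_j=vs$ and $v_{j+1}=tv'$, then a {\it boundary move} replaces
$(v_j,x_j,v_{j+1})$ by $(vs',x',t'v')$.
\end{enumerate}
\end{defn}

If there is a move from $\gamma$ to $\gamma'$, then
$[\gamma]\rightsquigarrow[\gamma']$. In particular, the two values are
convertible.

\begin{lem}\label{exitlemma}
Suppose that $R$ shortens blocks. From any configuration, a finite
sequence of moves leads to a configuration whose value is irreducible
or lies in $\mathcal{T}(m-1,2N+T)$.
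\end{lem}
\begin{pf}
Among the configurations which can be reached, consider those whose
value has least length. Among these choose one, $\gamma$, for which
$\sum_j|x_j|$ is least. Assume that $u=[\gamma]$ is reducible and does
not lie in $\mathcal{T}(m-1,2N+T)$.

We have $|v_j|\geq T$ for $1\leq j\leq m$, since otherwise
$x_{j-1}v_jx_j$ could serve as one separating trace of length at most
$2N+T$. If $0<j<m$ and $x_j=\eps$, then $A_j\neq A_{j+1}$, since
otherwise $v_jv_{j+1}$ could serve as one factor in $A_j^*$.
Furthermore, $x_j$ neither begins with a letter of $A_j$ nor ends with
a letter of $A_{j+1}$, since a boundary move could transfer such a
letter and decrease $\sum_j|x_j|$ without changing $u$. These three
facts show that $v_1,\dots,v_m$ are blocks of $u$, each of length
greater than $L$.

Choose a word which represents $u$ and has a left-hand side $\ell$ as
an interval, and let $\ell\to r$ be a rule. Suppose first that this
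interval lies within some $v_j$. Then $v_j$ has a reducible factor $w$
of length $T$. As $R$ shortens blocks, there is a block move which
shortens $u$. This contradicts the choice of $\gamma$.

Suppose next that the interval does not lie within any $v_j$. It
cannot contain the whole of any of $v_1,\dots,v_m$, so it lies within
$v_jx_jv_{j+1}$ for some $0\leq j\leq m$. Let $s$ and $t$ be its parts
in $v_j$ and $v_{j+1}$. Then $|s|,|t|\leq L$ and
$$sx_jt=p\ell q,$$
where $p$ and $q$ consist of the letters of $x_j$ outside the
interval. Put $x'=prq$. If $x_j$ is not empty, then the interval
contains a letter of $x_j$. Since $|r|\leq1$, this gives
$|x'|\leq|x_j|\leq N$. If $x_j$ is empty, then $x'=r$ and
$|x'|\leq1\leq N$. In either case the step $sx_jt\to x'$ defines a
boundary move which shortens $u$, and we again have a contradiction.
\end{pf}

\begin{prop}\label{normalizer}
Suppose that $R$ shortens blocks. For all $m\geq0$ and $N\geq1$, one
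can compute a definable relation $E$ such that:
\begin{enumerate}
\item
if $(u,u')\in E$, then $u$ and $u'$ are convertible;
\item
for every $u\in\mathcal{T}(m,N)$ there is an irreducible trace $u'$
with $(u,u')\in E$ and $u\rightsquigarrow^*u'$.
\end{enumerate}
\end{prop}
\begin{pf}
We use induction on $m$, for all $N$ at once. The set
$\mathcal{T}(0,N)$ is finite, and we let $E$ relate each of its
elements to one of its irreducible descendants.

Let $m\geq1$, and fix classes $A_1,\dots,A_m$. Form the free
commutative monoid with one generator for each state, and one
generator for each pair $(j,c)$ with $c\in A_j$. Configurations
correspond to those elements in which the state generators have total
multiplicity one. There are finitely many states, and finitely many
choices of the data $j,w,w'$ and $j,s,s',t,t',x'$ in Definition
\ref{moves}, all of which can be listed. Each choice of a state and of
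such data gives a pair of configurations, namely the source and target
of the move when the $v_j$ contain only the letters that it consumes.
The moves are precisely the translates of these pairs by elements
without state generators.

Every one of these pairs has exactly one state generator on each side.
Consequently, two configurations are related by the congruence which
the pairs generate if and only if they are connected by a sequence of
moves and inverse moves. By Lemma \ref{congruencelemma} we can compute
a Presburger formula for this relation on configurations.

Let $E_0$ be the set of all pairs $([\gamma],[\gamma'])$ with $\gamma$
and $\gamma'$ so connected, for all choices of $A_1,\dots,A_m$. It is
definable and can be computed, by Remark \ref{definability}. It
relates only convertible traces. Let $E_1$ be the relation which the
inductive hypothesis provides for $m-1$ and $2N+T$, and put
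$$E=E_0\cup\{(u,u'): (u,u_1)\in E_0\text{ and }(u_1,u')\in E_1\text{ for some }u_1\}.$$
Then (i) holds. For (ii), write $u=[\gamma]$ and apply Lemma
\ref{exitlemma}. This gives $u_1$ with $u\rightsquigarrow^*u_1$ and
$(u,u_1)\in E_0$. If $u_1$ is irreducible, we take $u'=u_1$. Otherwise
$u_1$ lies in $\mathcal{T}(m-1,2N+T)$, and we take the trace $u'$
which (ii) for $E_1$ assigns to it.
\end{pf}

\begin{thm}\label{monadic}
There is an algorithm which, given a transitive independence alphabet
$(\Sigma,I)$ and a monadic system $R$ on $\Sigma$, decides whether $R$
is confluent on $M(\Sigma,I)$.
\end{thm}
\begin{pf}
The empty system is confluent, so assume that $R$ is nonempty. First
test whether $R$ shortens blocks. If it does not, then $R$ is not
confluent by Lemma \ref{shortensblocks}. If it does, compute the
relation $E$ of Proposition \ref{normalizer} for $m=2L+2$ and $N=1$,
and consider the following statement.
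\begin{quote}
For every peak $s\leftarrow u\to t$ in which $u$ has at most $2L$
blocks, and for all irreducible traces $s'$ and $t'$ with
$(s,s')\in E$ and $(t,t')\in E$, we have $s'=t'$.
\end{quote}
By Remark \ref{definability} this statement can be written as a
Presburger sentence, so we can decide whether it is true. We claim
that it is equivalent to the confluence of $R$.

If $R$ is confluent, then the traces $s'$ and $t'$ in the statement
are convertible by Proposition \ref{normalizer} (i). Since they are
irreducible, they are equal.

Conversely, suppose the statement is true, and let
$s\leftarrow u\to t$ be a peak in which $u$ has at most $2L$ blocks. A
monadic step increases the number of blocks by at most two, so $s$ and
$t$ lie in $\mathcal{T}(2L+2,1)$. Proposition \ref{normalizer} (ii)
gives irreducible traces $s'$ and $t'$ with
$$(s,s')\in E,\qquad(t,t')\in E,\qquad s\rightsquigarrow^*s',\qquad t\rightsquigarrow^*t'.$$
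The statement says that $s'=t'$. Hence $R$ is confluent by Lemma
\ref{boundedpeaks}.
\end{pf}

\begin{cor}\label{threshold}
Fix $k\geq0$. For length-reducing systems whose right-hand sides have
length at most $k$, confluence modulo $ab=ba$ is decidable if and only
if $k\leq1$. The same is true if the systems are also required to be
confluent on words.
\end{cor}
\begin{pf}
A single commutation gives a transitive independence alphabet, so this
follows from Theorem \ref{undecidable} and Theorem \ref{monadic}.
\end{pf}

\begin{rmk}
Transitivity is used from Lemma \ref{boundedpeaks} onwards. Without
it, some letter commutes with two letters which do not commute with
each other. The overlaps at that letter are then indexed by words
instead of vectors, and the coding in Presburger arithmetic is no
longer available. We do not know whether confluence of monadic systems
is decidable over every trace monoid.
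\end{rmk}

\end{document}
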